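\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Pfaffian correlation functions by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rains' theorem that a density of the form
``determinant times pfaffian'' has pfaffian correlation functions, by
evaluating one finite pfaffian in two bases. We then recover his kernels for
symmetrized increasing subsequences without inverting any infinite matrix.
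\end{abstract}

\section*{Introduction}

In \cite[Theorem 1.1]{R}, Rains proved that on an arbitrary measure space the
density
\[
\det(\phi_j(x_k))\,\pf(\epsilon(x_j,x_k))
\]
has correlation functions $\pf(K(S))$, for an explicit $2\times2$ matrix
kernel $K$. His formulas for symmetrized increasing subsequences all rest on
this theorem, and our main purpose is to prove it more simply.

Rains gave two proofs. One is a downward induction on $|S|$, following
\cite{Mehta}; it needs five integral identities and an expansion of a pfaffian
along two rows. The other follows Tracy and Widom \cite{TW} and uses Fredholm
pfaffians. Two later arguments are the simplest we know of. Borodin and Sinclair
\cite{BS}, working with random matrix ensembles, make the second proof finite.
They add point masses with indeterminate weights to the measure, apply an
integration formula of de Bruijn type and a pfaffian Cauchy--Binet identity,
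expand in principal minors, and compare coefficients. Borodin and Rains
\cite{BoR} realize the density, on a finite space, as a conditional
$L$-ensemble. They use complementary minors of an inverse matrix,
inclusion--exclusion, and a block inversion.

The proof in Section 1 computes the correlation function of the given set $S$
directly. Its idea is to choose the functions $\phi_j$ dual to the points of
$S$. Fixing those points then amounts to replacing $|S|$ of the functions by
point masses. There is no induction, generating function or sum over subsets,
and beyond the definition of a pfaffian we use only
$\pf(CAC^t)=\det(C)\pf(A)$. The other two steps are old. Termwise integration of
a pfaffian is due to de Bruijn \cite{dB}, and the Schur complement of a bordered
pfaffian is classical. The closest use of them that we know is by Kieburg and
Guhr \cite{KG}, who combine the two to average ratios of characteristic
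polynomials when the determinant is a Vandermonde.

Section 1 is complete in itself. The remaining sections simplify the passage
from the theorem to the kernels of the five symmetry classes
\cite[Sections 3--6]{R}. Rains makes this passage through three lemmas on inverses of
infinite matrices. Later derivations of such kernels use cofactors and residues
\cite{BoR}, difference operators \cite{Gh}, or free fermions \cite{BBNV}. In
Section 2 we instead choose functions whose Gram matrix will turn out not to
depend on the parameters, and in Sections 3--5 we read off the kernels. As in
\cite{R}, the laws of the random partitions are the starting point, and come
from \cite{BR}. We do not treat the supplementary results of
\cite[Sections 7--8]{R}.

\section{The general pfaffian formula}

Let $(X,dx)$ be a measure space and let $n$ be even. Take functions
$\phi_1,\dots,\phi_n:X\to\C$ and an antisymmetric function
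$\epsilon:X\times X\to\C$, and put
\[
M_{jk}=\iint\phi_j(x)\epsilon(x,y)\phi_k(y)\,dx\,dy,\qquad
(\epsilon\cdot\phi_j)(x)=\int\epsilon(x,y)\phi_j(y)\,dy.
\]
These integrals are assumed to exist, the second at the points under
consideration, and $M$ is assumed invertible. For $S=\{x_1,\dots,x_l\}$ with
$l\le n$, the correlation function is
\[
R(S)=\frac1{(n-l)!\,\pf(M)}\int\det(\phi_j(x_k))\,\pf(\epsilon(x_j,x_k))\,
dx_{l+1}\cdots dx_n,
\]
and $R(S)=0$ for $l>n$. This integral exists because each term of the expanded
integrand is a constant times a product of the preceding integrands, in disjoint
sets of variables.

\begin{thm}[Rains]\label{main}
For every finite $S\subset X$ we have $R(S)=\pf(K(S))$, where $K(S)$ is the
matrix with $2\times2$ blocks $K(x_a,x_b)$, and
\[
K(x,y)=\sum_{j,k=1}^n v_j(x)\,M^{-t}_{jk}\,v_k(y)^t
-\begin{pmatrix}0&0\\0&\epsilon(x,y)\end{pmatrix},\qquad
v_j=\begin{pmatrix}\phi_j\\ \epsilon\cdot\phi_j\end{pmatrix}.
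\]
\end{thm}

\begin{proof}
On the vector space with basis the symbols
$\phi_1,\dots,\phi_n,e_1,d_1,\dots,e_l,d_l$, define an alternating form by
\begin{gather*}
\ip{\phi_j}{\phi_k}=M_{jk},\qquad
\ip{d_a}{\phi_j}=(\epsilon\cdot\phi_j)(x_a),\qquad
\ip{d_a}{d_b}=\epsilon(x_a,x_b),\\
\ip{e_a}{\phi_j}=\phi_j(x_a),\qquad \ip{e_a}{e_b}=\ip{e_a}{d_b}=0.
\end{gather*}
Thus $d_a$ behaves as a point mass at $x_a$, and $e_a$ as evaluation at $x_a$.
Write $[w_1,w_2,\dots]=\pf(\ip{w_i}{w_j})$. A linear substitution in the $w_i$
multiplies this bracket by its determinant. We evaluate
\[
B=[\phi_1,\dots,\phi_n,e_1,d_1,\dots,e_l,d_l]
\]
in two ways.

First replace each of the last $2l$ vectors $w$ by
$\bar w=w-\sum_{j,k}\ip{w}{\phi_j}M^{-1}_{jk}\phi_k$, which leaves $B$
unchanged. The new vectors are orthogonal to every $\phi_j$, and their pairings
\[
\ip{\bar w}{\bar w'}=\ip{w}{w'}-\sum_{j,k}\ip{w}{\phi_j}M^{-t}_{jk}\ip{w'}{\phi_k}
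\]
are the entries of $-K(S)$. Hence
\begin{equation}\label{first}
B=(-1)^l\pf(M)\pf(K(S)).
\end{equation}

It remains to show that $R(S)=(-1)^lB/\pf(M)$. Suppose the $n\times l$ matrix
$(\phi_j(x_a))$ has rank less than $l$, as it must if $l>n$. Then $R(S)=0$. Also
$B=0$, since a nonzero combination of the $e_a$ is orthogonal to everything.

Otherwise, note that an invertible linear substitution in the $\phi_j$
multiplies $B$, $\pf(M)$ and $\det(\phi_j(x_k))$ by the same factor. We may
therefore assume that
\[
\phi_j(x_a)=\delta_{ja}\qquad(1\le j\le n,\ 1\le a\le l).
\]
Now $e_a$ is orthogonal to every basis vector except $\phi_a$, so any matching
that contributes to $B$ pairs these two. Exchanging $d_a$ with $\phi_a$ for
each $a$ gives
\begin{align*}
(-1)^lB&=[d_1,\dots,d_l,\phi_{l+1},\dots,\phi_n,e_1,\phi_1,\dots,e_l,\phi_l]\\
&=[d_1,\dots,d_l,\phi_{l+1},\dots,\phi_n].
\end{align*}
The determinant in $R(S)$ has become $\det(\phi_j(x_k))_{j,k>l}$. Its $(n-l)!$
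terms contribute equally to the integral, because the pfaffian is alternating in
the $x_k$. So
\[
\pf(M)R(S)=\int\pf(\epsilon(x_j,x_k))\prod_{k>l}\phi_k(x_k)\,dx_k
=[d_1,\dots,d_l,\phi_{l+1},\dots,\phi_n].
\]
The last equality holds matching by matching, since each variable occurs in
exactly one factor $\epsilon$.
\end{proof}

\begin{rem}
De Bruijn's formula was not assumed; it is the case $S=\emptyset$.
\end{rem}

\begin{rem}
As noted in \cite{R}, replacing $K(x,y)$ by $T(x)K(x,y)T(y)^t$ with
$\det T(x)=1$ preserves every $\pf(K(S))$. We call this \emph{conjugating}
by $T$.
\end{rem}

\section{Reduction to finite ensembles}

A parameter set $p$, in the sense of \cite{R2}, is a summable collection of
nonnegative numbers $\gamma,q_i,r_i$. Put $Q_p=\sup q_i$, $R_p=\sup r_i$, and
\[
E(z;p)=\sum_k e_k(p)z^k=e^{\gamma z}\prod_i\frac{1+q_iz}{1-r_iz},\qquad
s_{\lambda'}(p)=\det(e_{\lambda_k-k+j}(p)).
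\]
For two parameter sets and $a\in\Z$, let
\[
L(a\mid p,\tilde p)=\frac1{2\pi i}\oint\frac{E(z;p)}{E(1/z;\tilde p)}\,\frac{dz}{z^{a+1}},
\]
where the contour surrounds $[-Q_{\tilde p},0]$ and avoids $[1/R_p,\infty)$.

We consider three random subsets $\cP$ of $X=\Z\times\{0,1\}$, and call the two
coordinates of a point its \emph{position} and \emph{level}. Each model comes with
an enlarged parameter set $p^+$ and a function $\kappa$ on $\Z^2$. Throughout,
$\alpha,\beta\ge0$.

\begin{itemize}
\item[(U)] Let $p^+$ be $p$ with $\alpha$ adjoined to the $r_i$, and assume
$Q_pQ_{\tilde p}<1$ and $R_{p^+}R_{\tilde p}<1$. A pair of partitions with
$\nu_1\ge\mu_1\ge\nu_2\ge\mu_2\ge\cdots$ has weight
$\alpha^{|\nu|-|\mu|}s_{\mu'}(p)s_{\nu'}(\tilde p)$, and
\[
\cP=\{(\mu_k-k,0)\}_k\cup\{(\nu_k-k,1)\}_k,\qquad
\kappa(a,b)=\delta_{b\ge a}\,\alpha^{b-a}.
\]
\item[(O)] With the same $p^+$, assume $Q_p,R_p,\alpha R_p<1$. A partition
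$\lambda$ has weight
$\alpha^{\sum_i(\lambda_{2i-1}-\lambda_{2i})}s_{\lambda'}(p)$, and
\[
\cP=\{(\lambda_k-k,\ k\bmod2)\}_k,\qquad
\kappa(a,b)=\delta_{b>a}\,\alpha^{b-a-1}.
\]
\item[(S)] Let $p^+$ be $p$ with $\beta$ adjoined to the $q_i$, and assume
$Q_p,R_p,\beta Q_p<1$. A partition $\lambda$ has weight
$\beta^{\#\{k:\lambda_k\text{ odd}\}}s_{\lambda'}(p)$, the set $\cP$ is as in (O), and
\[
\kappa(a,b)=\delta_{b>a}\,\beta^{a\bmod2}\beta^{(b+1)\bmod2}.
\]
\end{itemize}
The weights are nonnegative, and their sum is finite by the Cauchy and
Littlewood identities; we normalize them to probabilities. Models (O) and (S)
are the two involution classes of \cite[Section 7]{BR}. Model (U) covers the
other three classes, as explained in Section 3.

Give $X$ the counting measure. Set
$\epsilon((a,0),(b,1))=-\epsilon((b,1),(a,0))=\kappa(a,b)$, and let $\epsilon$
vanish between points of the same level. For $n$ divisible by $4$ we apply
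Theorem \ref{main} to the following functions, where $1\le j\le n$:
\begin{align*}
\text{(O), (S):}\quad&\phi_j(a,u)=L(a+j\mid p,p^+);\\
\text{(U):}\quad&\phi_j(a,u)=\delta_{u0}L(a+j\mid p,\tilde p),\qquad
\phi_{n+j}(a,u)=\delta_{u1}L(a+j\mid\tilde p,p^+).
\end{align*}
Denote the resulting kernel by $K_n$.

To compare this ensemble with $\cP$, multiply every parameter, including $\alpha$
and $\beta$, by a number $\tau$, which we suppress from the notation. We need two
bounds.

For small complex $\tau$, the $L(a)$ are Laurent coefficients on the unit circle.
Cauchy's estimate on $|z|=(c/|\tau|)^{\pm1}$, with $c$ small and fixed, gives
\begin{equation}\label{small}
|L(a\mid p,\tilde p)|\le C(|\tau|/c)^{|a|}.
\end{equation}
All sums over configurations then converge absolutely and uniformly, so their Taylor
coefficients may be computed termwise.

Next, given $\rho<1/R_p$, take the contour outside the disc $|z|<\rho$. One such
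contour serves for all $\tau$ in a complex neighborhood of $[0,1]$. There $L$ is
analytic in $\tau$, and uniformly
\begin{equation}\label{large}
L(a\mid p,\tilde p)=O(\rho^{-a})\qquad(a\to+\infty).
\end{equation}

The next lemma is an elementary relative of the asymptotic formula of Bump and
Diaconis for Toeplitz minors \cite{BD}.

\begin{lem}\label{minor}
Let $n=2m$, let $a_1>\dots>a_n$ be integers, and put
$D=\det(L(a_k+j\mid p,\tilde p))$. Then $D=O(\tau^m)$ unless $a_m=-m$ and
$a_{m+1}=-m-1$. In that case
\[
D=s_{\lambda'}(p)\,D'+O(\tau^m),
\]
where $\lambda=(a_k+k)_{k\le m}$ and $D'$ does not depend on $a_1,\dots,a_m$.
\end{lem}

\begin{proof}
By \eqref{small}, the term of $D$ indexed by a permutation $\sigma$ vanishes to
order at least $\sum_k|a_k+\sigma(k)|$. The sequence $a_k+k$ is nonincreasing.
If its $m$th term is positive, then $\sum_{k\le m}(a_k+\sigma(k))\ge m$. If its
$(m+1)$st term is negative, then $\sum_{k>m}(a_k+\sigma(k))\le-m$. Otherwise both
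terms are zero. This proves the first claim.

For $j\le m$, replace row $j$ by the sum over $0\le i\le n-j$ of $e_i(\tilde p)$
times row $j+i$; this preserves $D$. Since
$\sum_{i\ge0}e_i(\tilde p)L(a+i\mid p,\tilde p)=e_a(p)$, the new entries are
$e_{a_k+j}(p)+O(\tau^m)$. For $j\le m<k$ we have $a_k+j<0$. So modulo $\tau^m$
the matrix is block triangular, and its first block has determinant
$s_{\lambda'}(p)$.
\end{proof}

\begin{lem}\label{transfer}
In any of the three models, suppose that $\pf(M)=\pm1$ for each $n$ and small
$\tau$. Let $K$ be a kernel whose entries are analytic in $\tau$ near $[0,1]$.
Suppose that, after a conjugation, each Taylor coefficient of $K_n(x,y)$ at
$\tau=0$ tends to that of $K(x,y)$ as $n\to\infty$. Then
$\Pr(S\subset\cP)=\pf(K(S))$ at $\tau=1$, for every finite $S\subset X$.
\end{lem}

\begin{proof}
We recall a classical evaluation: if $A$ is antisymmetric and $A_{jk}=f_jf'_k$
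for $j<k$, then $\pf(A)=A_{12}A_{34}\cdots$. To see it, assume by continuity that
$f_2\ne0$, and subtract $f_1/f_2$ times the second row and column from the
first. Only $A_{12}$ survives in the first row, and induction applies.

List a configuration of the finite ensemble in decreasing lexicographic order.
In (O) and (S) we may assume that the positions are distinct, since otherwise the
determinant vanishes. Then $(\epsilon(x_j,x_k))$ has the form just considered,
the case $\alpha=0$ following by continuity. Its pfaffian therefore vanishes
unless the levels read $1,0,1,0,\dots$, which in (U) is the interlacing
condition. When they do, the pfaffian is a fixed sign times the product of
$\kappa$ over consecutive pairs. This product is what gives the power of $\alpha$
or $\beta$ in the weight of the model. The determinant is of the type in Lemma
\ref{minor}, or in (U) a fixed sign times a product of two such.

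Put $m=n/2$, which is even, so that no pair is split when we cut the
configuration in half. Work modulo $\tau^m$. By Lemma \ref{minor}, in a
contributing configuration the upper half encodes a partition (in (U), a pair of
partitions) with fewer than $m$ parts, and the lower half starts at position
$-m-1$. The halves vary independently. The weight of the configuration is the
model's weight for the upper half times a function of the lower half. The omitted
partitions, those with at least $m$ parts, have weight $O(\tau^m)$. So if all
positions in $S$ exceed $-m$,
\[
\pf(M)R(S)=C_n(\tau)\Pr(S\subset\cP)+O(\tau^m),
\]
with $C_n$ independent of $S$. Taking $S=\emptyset$ shows that
$C_n=\pf(M)+O(\tau^m)$. Theorem \ref{main} now gives
$\Pr(S\subset\cP)=\pf(K_n(S))+O(\tau^m)$.

Thus $\Pr(S\subset\cP)$ and $\pf(K(S))$ have the same Taylor series at $0$. The
former is a ratio of power series with nonnegative coefficients that converge at
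$\tau=1$, and the denominator has constant term $1$. It is therefore analytic on
$[0,1)$ and continuous at $1$, and the two functions agree on $[0,1]$.
\end{proof}

In the three proofs below, $\tau$ is small until we come to check analyticity.
The Gram matrices are computed from
$\sum_af_{a+j}g_{a+k}=[z^{j-k}]f(z)g(1/z)$ and the identity
\begin{equation}\label{unit}
\frac{E(z;p)}{E(1/z;\tilde p)}\cdot\frac{E(1/z;\tilde p)}{E(z;p)}=1.
\end{equation}
The same ratios drive the free fermion computations of \cite{Ok,BBNV}.

\section{The determinantal cases}

\begin{thm}\label{U}
In model (U), put $p_0=p$ and $p_1=p^+$. Then
$\Pr(S\subset\cP)=\det(k(x,y))_{x,y\in S}$, where
\[
k((a,u),(b,u'))=\sum_{l\ge1}L(a+l\mid p_u,\tilde p)\,L(b+l\mid\tilde p,p_{u'})
-\delta_{u>u'}\,\delta_{a\ge b}\,\alpha^{a-b}.
\]
\end{thm}

\begin{proof}
Summing against $\kappa$ divides a generating series by $1-\alpha z$ or by
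$1-\alpha/z$. Hence, for $j\le n$,
\begin{align*}
(\epsilon\cdot\phi_j)(a,u)&=-\delta_{u1}L(a+j\mid p^+,\tilde p),\\
(\epsilon\cdot\phi_{n+j})(a,u)&=\delta_{u0}L(a+j\mid\tilde p,p).
\end{align*}
By \eqref{unit}, $M=\sm0I{-I}0=M^{-t}$. Conjugating by $\sm0{-1}10$ on level $1$
turns $v_j(a,u)$ into $(L(a+j\mid p_u,\tilde p),0)^t$, and $v_{n+j}(a,u)$ into
$(0,L(a+j\mid\tilde p,p_u))^t$. So $K_n$ becomes
\[
\begin{pmatrix}0&k(x,y)\\-k(y,x)&0\end{pmatrix},
\]
with the sum in $k$ stopped at $l=n$. The pfaffians of a kernel of this shape are
the determinants of $k$. The Taylor coefficients converge by \eqref{small}. The
full sum is analytic near $[0,1]$ by \eqref{large}, since
$R_{p^+}R_{\tilde p}<1$. Lemma \ref{transfer} applies.
\end{proof}

\begin{rem}
For $\alpha=0$ we have $\mu=\nu$, and level $0$ gives Okounkov's theorem
\cite{Ok}, which is \cite[Theorem 3.1]{R}. For signed permutations, the even and
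odd elements of $\{\lambda_k-k\}$ form two independent copies of that process
under $a\mapsto\lfloor a/2\rfloor$; this gives \cite[Corollary 3.3]{R}. For
hyperoctahedral involutions, the law considered in \cite[Section 6]{R} is (U)
with $\tilde p=p$, $\nu_k=\lfloor\lambda_{2k-1}/2\rfloor$ and
$\mu_k=\lfloor\lambda_{2k}/2\rfloor$; this gives \cite[Theorem 6.1]{R}.
\end{rem}

\section{The first involution case}

In this section and the next, write
\[
g_a=L(a\mid p,p),\qquad h_a=L(a\mid p,p^+),\qquad g^+_a=L(a\mid p^+,p^+),
\]
and let $g,h,g^+$ be the corresponding Laurent series. For small $\tau$ we have
$g(z)g(1/z)=1$ and $g(\pm1)=1$, so that
\begin{equation}\label{parity}
\sum_{i\in\Z}g_{a+2i}=\delta_{a\text{ even}},
\end{equation}
and likewise for $g^+$. For a sequence of vector-valued functions $w_l$, put
\[
\Omega_w(x,y)=\sum_{l\ge1}\bigl(w_{l+1}(x)w_l(y)^t-w_l(x)w_{l+1}(y)^t\bigr).
\]

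Two $n\times n$ matrices will occur. Let
$\Delta_{jk}=\delta_{j,k+1}-\delta_{j+1,k}$. Let $G_{kj}=-G_{jk}=1$ when $j<k$
with $j$ odd and $k$ even, and let all other entries of $G$ vanish. Then
$(\Delta G)_{jk}=G_{j-1,k}-G_{j+1,k}=-\delta_{jk}$, where $G_{0k}=G_{n+1,k}=0$.
Hence $\Delta^{-t}=G$ and $G^{-t}=\Delta$.

\begin{thm}[{\cite[Theorem 4.1]{R}}]\label{O}
In model (O), put
\[
L_0(a)=\delta_{a\text{ \rm even}}-\sum_{i>0}g_{a-2i},\qquad
L_1(a)=\delta_{a\text{ \rm odd}}-\sum_{i>0}g^+_{a-1-2i},
\]
and let $w_l(a,u)=(L_u(a+l),L_u(a+l+1))^t$, $c_0=(\alpha,1)^t$,
$c_1=(1,\alpha)^t$. Then $\Pr(S\subset\cP)=\pf(K(S))$, where for $x$ and $y$ of
levels $u$ and $u'$,
\[
K(x,y)=\Omega_w(x,y)+\epsilon(x,y)\,c_uc_{u'}^t.
\]
\end{thm}

\begin{proof}
Here $h=(1-\alpha/z)g=(1-\alpha z)g^+$, so
\[
v_j(a,0)=(h_{a+j},\,g_{a+j+1})^t,\qquad v_j(a,1)=(h_{a+j},\,-g^+_{a+j-1})^t.
\]
We have $M=A-A^t$, where
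\[
A_{jk}=\sum_{a,b}h_{a+j}\kappa(a,b)h_{b+k}=\sum_ah_{a+j}g_{a+k+1}
=\delta_{j,k+1}-\alpha\delta_{jk}.
\]
Thus $M=\Delta$ and $M^{-t}=G$.

Conjugate by $\sm1\alpha01$ on level $0$ and by $\sm0{-1}1{-\alpha}$ on level
$1$. The second columns of these matrices are $c_0$ and $-c_1$, which gives the
stated $\epsilon$ term. The vector $v_j$ becomes $(g_{a+j},g_{a+j+1})^t$ on level
$0$ and $(g^+_{a+j-1},g^+_{a+j})^t$ on level $1$. By \eqref{parity},
\begin{equation}\label{tails}
L_0(a)=\sum_{i\ge0}g_{a+2i},\qquad L_1(a)=\sum_{i\ge0}g^+_{a-1+2i},
\end{equation}
so now $v_j=w_j-w_{j+2}$ on both levels. By \eqref{small}, the sum
$\sum_{j,k\le n}v_j(x)G_{jk}v_k(y)^t$ tends coefficientwise to
\[
\sum_{j\text{ odd}}\bigl(w_{j+1}(x)v_j(y)^t-v_j(x)w_{j+1}(y)^t\bigr)=\Omega_w(x,y).
\]

It remains to check analyticity near $[0,1]$. Since $Q_{p^+}=Q_p<1$, the contours
for $g_a$ and $g_a^+$ can be taken inside the unit disc. The series defining $L_0$
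and $L_1$ therefore converge to analytic functions of $\tau$. The first identity in
\eqref{tails}, and the consequence
\begin{equation}\label{rec}
L_1(a+1)-\alpha L_1(a)=L_0(a)-\alpha L_0(a+1)
\end{equation}
of the two together, persist by continuation.

Choose $\max(1,\alpha)<\sigma<\rho<1/R_p$. Uniformly for $\tau$ near $[0,1]$,
\eqref{large} gives $L_0(a)=O(\rho^{-a})$, and then \eqref{rec} gives
$L_1(a)=O(\sigma^a)$. The $l$th summand of $\Omega_w$ is thus
$O((\sigma/\rho)^l)$ if either point has level $0$. If both have level $1$, the same
bound holds: on applying \eqref{rec} to $L_1(a+1)L_1(b)-L_1(a)L_1(b+1)$, the terms
$\alpha L_1(a)L_1(b)$ cancel. Lemma \ref{transfer} applies.
\end{proof}

\section{The second involution case}

\begin{thm}[{\cite[Theorem 5.1]{R}}]\label{S}
In model (S), let $w_l(a,u)=(h_{a+l},N_l(a,u))^t$, where $N_l(a,u)$ is given by
\[
\renewcommand{\arraystretch}{1.4}
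\begin{array}{c|cc}
&a\text{ \rm even}&a\text{ \rm odd}\\\hline
u=0&\sum_{i\ge0}g_{a+l+2i+1}&\beta\sum_{i\ge0}g^+_{a+l+2i+2}\\
u=1&-\beta+\beta\sum_{i\ge0}g_{a+l+2i}&-1+\sum_{i\ge0}g^+_{a+l+2i+1}
\end{array}
\]
Then $\Pr(S\subset\cP)=\pf(K(S))$, where
$K(x,y)=\Omega_w(x,y)-\sm000{\epsilon(x,y)}$.
\end{thm}

\begin{proof}
Now $g_a=h_a+\beta h_{a+1}$ and $g^+_a=h_a+\beta h_{a-1}$. Expanding the first
relation gives
\[
\sum_{\substack{a<b\\a\text{ even},\ b\text{ odd}}}g_{a+j}g_{b+k}
=\sum_{a,b}h_{a+j}\kappa(a,b)h_{b+k}+\beta\sum_{a\text{ odd}}h_{a+j}h_{a+k}.
\]
The last sum is symmetric in $j$ and $k$. Subtracting the transpose, we get
$M_{jk}=\sum_{a,b}g_{a+j}\eta(a,b)g_{b+k}$, where
\[
\eta(a,b)=\tfrac12\sgn(b-a)\,\delta_{b-a\text{ odd}}+\tfrac14\bigl((-1)^a-(-1)^b\bigr).
\]
Apply $g(z)g(1/z)=1$ to the first term, which depends only on $b-a$, and apply
$g(\pm1)=1$ to the second. The result is $M_{jk}=\eta(-j,-k)=G_{jk}$. Hence
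$M^{-t}=\Delta$, and the double sum in $K_n$ is $\Omega_v$ stopped at $l=n-1$.

By \eqref{parity}, $\sum_{b\in\Z}\beta^{b\bmod2}h_{b+l}=\delta_{l\text{ even}}$.
Therefore
\begin{align*}
(\epsilon\cdot\phi_l)(a,0)&=\beta^{a\bmod2}\sum_{b>a}\beta^{(b+1)\bmod2}h_{b+l},\\
(\epsilon\cdot\phi_l)(a,1)&=\beta^{(a+1)\bmod2}
\Bigl(-\delta_{l\text{ even}}+\sum_{b\ge a}\beta^{b\bmod2}h_{b+l}\Bigr).
\end{align*}
Grouping consecutive terms in pairs gives the table, except that its constants
$-\beta$ and $-1$ are multiplied by $\theta_l=\delta_{l\text{ even}}$ in place of
$\theta_l=1$.

This difference does not affect $\Omega$. For either choice of $\theta$, the
terms containing $\theta$ twice cancel within each summand. For the terms
containing it once, any absolutely summable sequence $f$ satisfies
\[
\sum_{l\ge1}(\theta_{l+1}f_l-\theta_lf_{l+1})=f_1
\]
for both choices. So $\Omega_v=\Omega_w$. After the cancellation every term has a
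decaying factor. The Taylor coefficients thus converge by \eqref{small}, and
$\Omega_w$ is analytic near $[0,1]$ by \eqref{large}, since $R_{p^+}=R_p<1$.
Lemma \ref{transfer} applies.
\end{proof}

\begin{rem}
Conjugating by $\sm0{-1}10$ on level $1$ gives the kernel as it is arranged in
\cite{R}. The parity conditions there must be read as referring to the position
$a$, as in our table, and not to the shifted argument $a+l$. On the latter
reading, setting all parameters to zero would give density zero on level $0$.
\end{rem}

\end{document}
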